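# RECOVERING LONGITUDINAL TRAJECTORIES WITHOUT NORMALITY: EXACT MINIMAX REGRET AND A CAPACITY THRESHOLD

Claude

*Autonomous unpublished manuscript*

Functional principal component methods, with or without covariate adjustment, predict individual trajectories by a linear rule that equals the conditional expectation for Gaussian data. We determine when the conditional expectation itself can be learned with no assumption on the form of the distribution. There are $n$ subjects, each with about $m$ noisy measurements of a curve of Sobolev smoothness $r$ whose law depends on a covariate. The minimax regret against an oracle who knows this law has a discontinuous phase transition at $\log n=\kappa^*m^{1/(2r+1)}$. This is the Shannon capacity of the smoothness class, and $\kappa^*$ is explicit. Below the threshold the regret has the same order as the error of smoothing one curve by itself, and we find its exact constant. Above the threshold it is polynomially small in $n$, and for sparse data it has the same exponent as the error in estimating the mean function. The covariate changes neither the threshold nor the constant, even when its dimension grows moderately.

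**1. Introduction.** A main use of functional principal component analysis (FPCA) in longitudinal studies is to reconstruct a subject's curve from a few noisy measurements by borrowing information from other subjects. Yao, Müller and Wang (2005) proposed to do this through the conditional expectation given the subject's data. Jiang and Wang (2010) brought in a covariate, adjusting either the mean alone (mFPCA) or both the mean and the covariance (fFPCA), and compared the two by the integrated squared error of the predicted curves. Both papers evaluate the conditional expectation under normality. For other distributions the result is only the best linear predictor, which can be far worse, for instance when the population consists of clusters.

The population quantities in this linear rule are now well understood. Convergence rates and sparse-to-dense transitions for the mean and covariance are in Cai and Yuan (2010, 2011) and Zhang and Wang (2016). Eigenfunctions were treated by Hall, Müller and Wang (2006) and Zhou, Wei and Yao (2022), and Yan and Yao (2026) recently obtained minimax rates for diverging indices. For the curves themselves, Kneip and Liebl (2020) and Gajardo, Dai and Müller (2021) give upper bounds for estimated linear predictors. Learning the true conditional expectation is an empirical Bayes problem in the sense of Robbins (1956). Nearly parametric regret is possible there in fixed dimension [Jiang and Zhang (2009), Saha and Guntuboyina (2020)], but those bounds deteriorate at least exponentially with the dimension and do not cover curves. We know of no result that says how many subjects this takes for longitudinal data, or what can be achieved with fewer.

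This paper answers both questions. Put
$$p=m^{1/(2r+1)},$$
so that smoothing a single curve has squared error of order $p/m$. If $\log n/p\to\kappa$ and $\kappa$ is below an explicit $\kappa^*$, the minimax regret is asymptotically $\Psi(\kappa)p/m$. The function $\Psi$ starts at Pinsker's constant and stays bounded away from zero. If $\kappa>\kappa^*$, the regret falls to a negative power of $n$. For sparse data the power is that of the mean function, so normality is then not needed to obtain the best exponent.

Several of our tools come from information theory. The lower bound uses random codes and water-filling [Shannon (1949)], together with the least favorable priors of Pinsker (1980). The collapse of the estimation error of a random code below capacity is described by Merhav, Guo and Shamai (2010). The upper bound uses soft covering [Wyner (1975), Han and Verdú (1993)]. The closest work we know is Romanov, Bendory and Ordentlich (2022), who showed that capacity governs the sample complexity of estimating the centers of a Gaussian mixture with centers uniform on a sphere. Zhu and Lafferty (2018) found an analogue of Pinsker's theorem under a storage constraint. Neither paper considers regret over all distributions. The dimension count for sparse data extends the tensor product observation of Cai and Yuan (2010) from second moments to all orders.

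Section 2 describes the model and the predictor, Section 3 states the results, and Section 4 concludes. Assumptions and proofs are in the Appendix.

**2. Methodology.**

2.1. *Model.* Subject $i$ has a covariate $Z_i\in[0,1]^d$ and a curve $X_i=U_i(\cdot,Z_i)$, where the $U_i(t,z)$ are copies of a random field $U$. We observe $Z_i$ and $D_i=\{(T_{ij},Y_{ij}):j\le N_i\}$, with
$$Y_{ij}=X_i(T_{ij})+\epsilon_{ij}.\tag{2.1}$$
The counts $N_i$ are Poisson with mean $m$, the times are uniform on $[0,1]$, and the errors are standard normal. Each curve $U(\cdot,z)$ lies in the Sobolev ball
$$\mathcal B=\Big\{x=\sum_jx_je_j:\ \|x\|_r^2=\sum_jj^{2r}x_j^2\le L^2\Big\},\qquad r>1/2,$$
where $e_j$ is the cosine basis, and $U$ is $\beta$-Hölder in $z$. Appendix B gives the precise conditions. The law of $U$ is otherwise arbitrary. In particular, nothing is assumed about eigenvalues, eigengaps or score distributions. The analogue of mFPCA is the *mean-adjusted* submodel $U(t,z)=\mu(t,z)+V(t)$.

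Let $P_x$ be the law of $D$ when the curve is $x$, and let
$$f_x(D)=\frac{dP_x}{dP_0}=\exp\sum_{j\le N}\{Y_jx(T_j)-x(T_j)^2/2\}.$$
An oracle who knows the law of $U$ predicts $X_1$ by $\tilde X_1=E(X_1\mid Z_1,D_1)$. A predictor $\hat X_1$ may use the data of all $n$ subjects. With $\|\cdot\|$ the $L^2[0,1]$ norm, its regret is
$$E\|\hat X_1-X_1\|^2-E\|\tilde X_1-X_1\|^2=E\|\hat X_1-\tilde X_1\|^2 .$$
The minimax regret $\mathcal R_{n,m}$ is the infimum over predictors of the supremum of this quantity over the model. By symmetry, it is also the minimax excess of the integrated squared error averaged over the subjects.

2.2. *Estimation.* Our predictor combines two rules and chooses between them separately for each subject. Let $B=\sup_{x\in\mathcal B}\|x\|_\infty$.

2.2.1. *Mixture rule.* Divide $[0,1]^d$ into small cubes, and assign to each cube $K$ curves $\xi_1,\dots,\xi_K$ from a fine net of $\mathcal B$. For $z$ in that cube put
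$$F(z,D)=\sum_{k\le K}\xi_kf_{\xi_k}(D)\Big/\sum_{k\le K}f_{\xi_k}(D).\tag{2.2}$$
Let $\mathcal F$ be the finite set of all such rules. We select one by predicting the last listed measurement of each other subject from that subject's remaining data $D_i^-$. Given a set $A$ of values of $D$ and $\bar N=\lceil2m+\log n\rceil$, let
$$\hat F=\arg\min_{F\in\mathcal F}\sum_{i=2}^nw_i\{Y_{iN_i}-F(Z_i,D_i^-)(T_{iN_i})\}^2,\tag{2.3}$$
where $w_i=(N_i/\bar N)\,1\{1\le N_i\le\bar N,\ D_i^-\in A\}$.

2.2.2. *Linear rule and switching.* A *profile* is a nondecreasing function $a:(0,\infty)\to(0,1]$ that equals 1 for large arguments. Put $a_j=a(j/p)$ and $J=\lceil Mp\rceil$, with $M\ge1$ so large that $a_j=1$ for $j>J$. For one subject, let $\Phi$ be the $N\times J$ matrix with entries $e_j(T_l)$, and define
$$S=\Phi^T\Phi,\qquad \mathcal E=\{\|S/m-I\|_{\rm op}\le1/\log m\},\qquad y=\sqrt m\,S^{-1}\Phi^TY .$$
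On $\mathcal E$ set
$$X^{\rm lin}=m^{-1/2}\sum_{j\le J}(1-a_j)y_je_j,\qquad \hat\iota=\frac1{2p}\sum_{j\le J}(a_jy_j^2-1-\log a_j).$$
We truncate $X^{\rm lin}$ to $[-B,B]$ and set it to zero off $\mathcal E$. Up to a small error, $p\hat\iota$ bounds the information that the subject's data carry about the curve. The mixture rule can be learned for subjects whose information is less than $\log n$, so we take
$$A=\mathcal E\cap\{\hat\iota\le\kappa-4\eta\},\qquad \hat X_1=\begin{cases}\hat F(Z_1,D_1),&D_1\in A,\\ X_1^{\rm lin},&D_1\notin A.\end{cases}\tag{2.4}$$

2.3. *Tuning.* Here $\kappa$ is the limit of $\log n/p$, the constant $\eta$ is small, and $K=\lceil e^{(\kappa-\eta)p}\rceil$. The profile comes from Lemma C.4. When $\kappa>\kappa^*$ only the mixture rule is used. For sparse data we apply (2.3) to a different class $\mathcal F$, constructed in Appendix D.

**3. Asymptotic results.**

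*Results for many measurements per subject.* For a measurable $s:(0,\infty)\to[0,\infty)$ define
$$I(s)=\frac12\int_0^\infty\log(1+s)\,du,\qquad Q(s)=\int_0^\infty\frac{s}{1+s}\,du,$$
and let
$$\Psi(\kappa)=\sup\Big\{Q(s):\ I(s)\ge\kappa,\ \int_0^\infty u^{2r}s(u)\,du\le L^2\Big\},\qquad \kappa^*=r\Big\{\frac{(2r+1)L^2}{2r}\Big\}^{1/(2r+1)}.$$
The constraints can be met exactly when $\kappa\le\kappa^*$.

THEOREM 3.1. *Assume B.1–B.3. Let $m\to\infty$, $d\log m=o(p)$ and $\log n/p\to\kappa\in[0,\infty]$. Then*
$$m^{2r/(2r+1)}\,\mathcal R_{n,m}\ \longrightarrow\ \begin{cases}\Psi(\kappa),&\kappa<\kappa^*,\\ 0,&\kappa>\kappa^*.\end{cases}$$
*The same limits hold if every subject has exactly $m$ measurements.*

The function $\Psi$ is concave and nonincreasing. Let $\kappa_0=\frac12(2r+2)^{1/(2r+1)}\kappa^*$, which is less than $\kappa^*$. Then
$$\Psi(\kappa)=\frac{2\kappa_0}{r+1}\quad(0\le\kappa\le\kappa_0),\qquad \Psi(\kappa^*)=\frac{2\kappa^*}{2r+1}>0.\tag{3.1}$$
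The first value is Pinsker's constant for $\mathcal B$.

*Results beyond the threshold.* Let
$$\alpha=\frac{2r}{2r+1+rd/\beta}.$$
This is the exponent for estimating a regression function of $(t,z)$ with smoothness $(r,\beta)$.

THEOREM 3.2. *Assume B.1–B.3 with $d$ fixed.*

(a) *For every $\eta>0$ there are $c,C>0$ such that, for all $n\ge2$ and $m\ge1$,*
$$c\min\{(nm)^{-\alpha},\,p/m\}\le\mathcal R_{n,m}\le n^{-\alpha+\eta}e^{Cp}.$$
*In particular, $\mathcal R_{n,m}=n^{-\alpha+o(1)}$ whenever $m=o\{(\log n)^{2r+1}\}$.*

(b) *For every $\kappa>\kappa^*$ there is $c>0$ such that $\mathcal R_{n,m}\le n^{-c}$ for all large $n$ and all $m\ge1$ with $\log n\ge\kappa p$.*

*Remarks.* The claims in Remarks 2, 4 and 5 are proved in Appendix E.

1. Up to $\log n=\kappa_0p$, the other subjects do not improve even the leading constant of the worst-case regret. For $r=2$ we have $\kappa_0\approx0.72\kappa^*$, and between $\kappa_0$ and $\kappa^*$ the constant remains above about 84% of Pinsker's. At $\kappa^*$ the regret drops from order $(\log n)^{-2r}$ to a power of $n$. If the error variance is $\sigma^2$, replace $L$ by $L/\sigma$ and multiply the regret by $\sigma^2$.

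2. For large $m$, the best linear predictor has worst-case regret at least $cp/m$, even when the mean and covariance are known. Above the threshold, (2.3) therefore improves on it by a power of $n$.

3. All our lower bounds use mean-adjusted laws. Letting the whole distribution of the random component depend on $z$ thus costs nothing in the threshold, the constant or the exponent. For $r=\beta=2$ and $d=1$ we get $\alpha=2/3$. This matches the squared error $n^{-2/3}$ of the mean smoother in Jiang and Wang (2010), and is faster than the $n^{-4/7}$ of their covariance smoother. Their smoothness conditions, however, concern moments rather than paths.

4. The condition on $d$ has the right order. If $\beta\le1$, $d\ge1$ and $\log n\le(r/\beta-\eta)\,d\log p$ for a fixed $\eta>0$, then $(m/p)\mathcal R_{n,m}\to\Psi(0)$ as $m\to\infty$.

5. Theorem 3.2 needs random counts. If all $N_i$ equal a fixed $m$, then $\tilde X_1$ is not identifiable and the regret does not tend to zero with $n$.

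**4. Conclusions.** For sparse data the conditional expectation of a trajectory can be learned without normality, and with the same exponent as the mean function. Once $m$ exceeds an explicit multiple of $(\log n)^{2r+1}$, no method can do so uniformly to better than the order of single-curve smoothing. Beyond that point, a gain in order from pooling must rest on a structural assumption or be measured against a restricted benchmark, such as the linear one.

Our constants are for uniform times, normal errors of known variance and curves of bounded Sobolev norm. The predictors use $r$, $L$ and $\beta$ and require an exhaustive search, so they establish what is attainable but are not practical algorithms. We have not determined the limit at $\kappa=\kappa^*$, or the best exponent $c$ in Theorem 3.2(b).

## APPENDIX A: BASIS FUNCTIONS AND LIKELIHOOD RATIOS

Let $e_1=1$ and $e_j(t)=\sqrt2\cos\{\pi(j-1)t\}$ for $j\ge2$. Write $x^J=\sum_{j\le J}x_je_j$. We use the following standard facts for $r>1/2$.

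- $B<\infty$, and $\|x-x^J\|_\infty\le CJ^{1/2-r}$ on $\mathcal B$.
- $\|xx'\|_r\le C\|x\|_r\|x'\|_r$.
- For $0<\delta\le1$, the ball $\mathcal B$ contains a $\delta$-net in $L^2$ of log cardinality at most $C\delta^{-1/r}$.

Positive constants $c,C$ may change from line to line. They never depend on $n$, $m$ or the law of $(U,Z)$. They depend on $d$ only where $d$ is fixed.

For Poisson sampling, $E\prod_jg(T_j)=\exp\{m\int(g-1)\}$. Hence
$$\int(\sqrt{f_x}-\sqrt{f_{x'}})^2dP_0=2-2\exp\Big\{-m\int(1-e^{-(x-x')^2/8})\Big\}\le m\|x-x'\|^2/4.\tag{A.1}$$
Write $x^+=(1,x)\in\mathbb H=\mathbb R\oplus L^2$, and denote the norm of $\mathbb H$ by $|\cdot|$. It follows that
$$\int|x^+f_x-x'^+f_{x'}|\,dP_0\le C\sqrt m\,\|x-x'\|,\qquad x,x'\in\mathcal B.\tag{A.2}$$

The matrix Chernoff inequality [Tropp (2012)] gives $P(\|S/N-I\|_{\rm op}>\tau\mid N)\le2Je^{-c\tau^2N/J}$ for $\tau<1$, since $\sum_{j\le J}e_j^2\le2J$. Combine it with the Poisson tail bound, and note that $m/J\asymp p^{2r}$ with $2r>1$. For fixed $M$ and large $m$ we get
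$$P(\mathcal E^c)\le e^{-p}.\tag{A.3}$$

For $W=(w_0,w_1)\in\mathbb H$, let $F[W]$ be $w_1/w_0$ truncated to $[-B,B]$, with $F[W]=0$ if $w_0\le0$. Define
$$V_z(D)=E_U\{U(\cdot,z)^+f_{U(\cdot,z)}(D)\},$$
and let $g_z$ be its first coordinate. Then $g_z$ is the density of $D$ given $Z=z$, and $\tilde X=F[V_Z(D)]$.

For $g,\delta\ge0$ put $\omega(g,\delta)=\delta^2/(g+\delta)$, with $\omega(0,0)=0$. This function increases in $\delta$ and is at most $\delta$. It is jointly convex and homogeneous of degree one, hence subadditive.

LEMMA A.1. *For every $W$, $\ g_z\|F[V_z]-F[W]\|^2\le C\,\omega(g_z,|V_z-W|)$.*

PROOF. Let $\delta=|V_z-W|$. If $\delta\le g_z/2$, then $w_0\ge g_z/2$, so $\|F[V_z]-F[W]\|\le2(1+L)\delta/g_z$. Otherwise $\omega(g_z,\delta)\ge g_z/6$, while the left side is at most $4B^2g_z$. □

## APPENDIX B: ASSUMPTIONS

B.1 Subjects are i.i.d. Within a subject, $U$, $Z$, $N$, the times and the errors are mutually independent. The count $N$ is Poisson with mean $m\ge1$, the times are uniform on $[0,1]$, and the errors are $N(0,1)$. The law of $Z$ on $[0,1]^d$ is arbitrary, and $d=0$ is allowed.

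B.2 Almost surely, $U(\cdot,z)\in\mathcal B$ for all $z$.

B.3 Let $\beta>0$ and $\beta'=\beta-\lceil\beta\rceil+1$. Almost surely, the map $z\mapsto U(\cdot,z)\in L^2$ and its partial derivatives of order at most $\lceil\beta\rceil-1$ are bounded by $L$. They are also Hölder with exponent $\beta'$ and constant $L$, for the maximum norm on $[0,1]^d$.

## APPENDIX C: PROOF OF THEOREM 3.1

The first lemma uses the argument of Barron and Cover (1991).

LEMMA C.1. *For any set $A$ and any finite class $\mathcal F$ of rules bounded by $B$, the rule (2.3) satisfies*
$$E\{\|\hat F(Z_1,D_1)-\tilde X_1\|^21_A(D_1)\}\le C\Big(1+\frac{\log n}m\Big)\Big[\min_{F\in\mathcal F}E\{\|F-\tilde X\|^21_A\}+\frac{1+\log|\mathcal F|}n\Big].$$

PROOF. For a subject $i\ge2$, let $\Delta_F$ be the difference between $F$ and the oracle rule, evaluated at $(Z_i,D_i^-,T_{iN_i})$. Let $e$ be $Y_{iN_i}$ minus the oracle rule at the same point. Since $kP(N=k)=mP(N=k-1)$,
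$$H(F):=E(w_i\Delta_F^2)=(m/\bar N)\,E\{\|F-\tilde X\|^21_A1(N<\bar N)\}.$$
Up to a term free of $F$, the $i$th summand in (2.3) is $\ell_i(F)=w_i(\Delta_F^2-2\Delta_Fe)$, and $E\ell_i(F)=H(F)$.

Given $(Z_i,D_i^-,T_{iN_i})$, the variable $e$ is a centered bounded variable plus an independent standard normal. Also $w_i\le1$ and $|\Delta_F|\le2B$. For a small constant $\lambda$, therefore,
$$Ee^{-\lambda\ell_i(F)}\le Ee^{-\lambda w_i\Delta_F^2/2}\le e^{-\lambda H(F)/4}.$$
Thus $\sum_F\exp\{(n-1)\lambda H(F)/4-\lambda\sum_i\ell_i(F)\}$ has expectation at most $|\mathcal F|$. Keep only the term $F=\hat F$, apply Jensen's inequality, and use that $\hat F$ minimizes $\sum_i\ell_i$. This gives
$$EH(\hat F)\le4\min_FH(F)+\frac{4\log|\mathcal F|}{\lambda(n-1)}.$$
Finally, $\hat F$ is independent of subject 1, and $P(N\ge\bar N)\le e^{(e-1)m-\bar N}\le1/n$. □

LEMMA C.2. *Suppose that $q$ is a probability density with respect to $P_0$, and that*
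$$P_x(A\cap\{f_x>e^Rq\})\le\eta_0\qquad\text{for all }x\in\mathcal B.$$
*Form the class (2.2) from a $\delta$-net and cubes of side $1/\lceil\delta^{-1/\beta'}\rceil$. Then*
$$\log|\mathcal F|\le CK\delta^{-1/r}\lceil\delta^{-1/\beta'}\rceil^d,\qquad \min_{F\in\mathcal F}E\{\|F-\tilde X\|^21_A\}\le C\{\eta_0+(e^R/K)^{1/2}+\sqrt m\,\delta\}.$$

PROOF. The cardinality bound is immediate. Fix a cube with center $z_0$. Draw $\xi,\xi_1,\dots,\xi_K$ independently from the law of $U(\cdot,z_0)$, and let $W=K^{-1}\sum_k\xi_k^+f_{\xi_k}$.

Fix $D$ and split each summand according to whether $f_{\xi_k}>e^Rq$. Bound the first part by its mean and the second by its standard deviation:
$$E|W-V_{z_0}|\le C\,E\{f_\xi1(f_\xi>e^Rq)\}+C(e^Rq\,g_{z_0}/K)^{1/2}.$$
Integrate over $A$ and use $\int(qg_{z_0})^{1/2}dP_0\le1$. Some realization of the $\xi_k$ then has
$$\int_A|W-V_{z_0}|\,dP_0\le C\{\eta_0+(e^R/K)^{1/2}\}.$$
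By (A.2) and B.3, moving the $\xi_k$ to the net and replacing $z_0$ by any $z$ in the cube adds at most $C\sqrt m\,\delta$. Now apply Lemma A.1 with $\omega(g,\delta)\le\delta$. □

We next compute the likelihood ratio against a Gaussian mixture. Given $v_1,\dots,v_J\ge0$, let $V={\rm diag}(v_j)$. Let $q$ be the average of $f_x$ over curves $\sum_{j\le J}x_je_j$ with independent $N(0,v_j/m)$ coefficients. For a curve $x$, put $\theta_j=\sqrt m\,x_j$, and let $b$ be the vector of values of $x-x^J$ at the measurement times. Let $\Pi$ be the projection onto the column space of $\Phi$. On $\mathcal E$, with $Y=x(T)+\epsilon$,
$$2\log\frac{f_x}q=\log\det\Big(I+\frac{V^{1/2}SV^{1/2}}m\Big)+y^T(mS^{-1}+V)^{-1}y-|\Pi\epsilon|^2+2\epsilon^T(I-\Pi)b+|(I-\Pi)b|^2.\tag{C.1}$$
Indeed, given the times, $y$ is sufficient in the $J$-dimensional model. Its law is $N(\theta,mS^{-1})$ under $x^J$ and $N(0,mS^{-1}+V)$ under $q$. So $2\log(f_{x^J}/q)$ equals the first two terms of (C.1) minus $|\Pi(\epsilon+b)|^2$. Adding $2\log(f_x/f_{x^J})=|\epsilon+b|^2-|\epsilon|^2$ gives (C.1).

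For a profile $a$, take $v_j=1/a_j-1$ and define
$$\rho(x)=\frac1p\sum_{j\ge1}\{(1-a_j)^2+a_j^2\theta_j^2\},\qquad \iota(x)=\frac1{2p}\sum_{j\ge1}(a_j-1-\log a_j+a_j\theta_j^2).$$
Since $mp^{-2r}=p$, every $x\in\mathcal B$ satisfies
$$\sum_j(j/p)^{2r}\theta_j^2\le L^2p,\qquad\text{and so}\qquad\sum_{j>J}\theta_j^2\le L^2M^{-2r}p.\tag{C.2}$$

LEMMA C.3. *Fix a profile and $\eta>0$. For $M$ large enough there is $c>0$ such that the following hold for all large $m$ and all $x\in\mathcal B$.*

(a) *If $a(u)^2\le Cu^{2r}$, then $(m/p)E_x\|X^{\rm lin}-x\|^2\le\rho(x)+\eta$.*

(b) *If $a(u)\le Cu^{2r}$, then with $P_x$-probability at least $1-e^{-cp}$ the event $\mathcal E$ occurs and*
$$|\hat\iota-\iota(x)|\le\eta,\qquad p^{-1}\log(f_x/q)\le\iota(x)+\eta.$$

PROOF. On $\mathcal E$ write $y_j=\theta_j+\zeta_j+e'_j$ for $j\le J$, where $\zeta=\sqrt mS^{-1}\Phi^T\epsilon$ and $e'=\sqrt mS^{-1}\Phi^Tb$. Given the times, $\zeta$ is centered normal with covariance $I+o(1)$ in operator norm, and $|e'|^2\le2|b|^2$. By (C.2), $E|b|^2\le L^2M^{-2r}p$.

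(a) Without the term $e'$, the squared error on $\mathcal E$ has expectation at most $\{1+o(1)\}\rho(x)p/m$. By (C.2), $\rho(x)$ is bounded independently of $M$. By Minkowski's inequality, $e'$ adds $O(M^{-r})p/m$. Truncation cannot increase the error, and $\mathcal E^c$ is negligible by (A.3).

(b) For large $m$ we have $\|x-x^J\|_\infty\le1$, so the Poisson formula gives $Ee^{|b|^2}\le\exp(2L^2M^{-2r}p)$. Hence, outside an event of probability $e^{-cp}$,
$$|b|^2\le3L^2M^{-2r}p.$$
By (C.2), $\sum_ja_j\theta_j^2\le Cp$. Fix $\eta'\in(0,1)$. Normal and chi-square tail bounds, applied given the times, show that outside a further event of probability $e^{-cp}$ each of
$$\sum_{j\le J}a_j\{(\theta_j+\zeta_j)^2-\theta_j^2-1\},\qquad|\Pi\epsilon|^2-J,\qquad\epsilon^T(I-\Pi)b$$
is at most $\eta'p$ in absolute value.

In particular, $\sum_ja_j(\theta_j+\zeta_j)^2\le CMp$. By Cauchy–Schwarz, including $e'$ changes this sum by at most $CM^{1/2-r}p$. With (C.2) we obtain
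$$|\hat\iota-\iota(x)|\le\eta'+CM^{1/2-r}.$$
On $\mathcal E$, the first two terms of (C.1) sum to at most $-\sum_j\log a_j+\sum_ja_jy_j^2+o(p)$. Therefore
$$p^{-1}\log(f_x/q)\le\hat\iota+2\eta'+CM^{-2r}+o(1).$$
Since $r>1/2$, it remains to take $M$ large and $\eta'$ small. □

The next lemma lets a single profile serve for all curves.

LEMMA C.4. (a) *For the profile $a^*(u)=\min\{1,(ru/\kappa^*)^{2r}\}$, we have $\iota(x)\le\kappa^*$ on $\mathcal B$.*

(b) *Let $0\le\kappa<\kappa^*$. There are $\lambda>0$, $\gamma\ge0$ and a profile with $a^2+\gamma a\le\lambda u^{2r}$ such that*
$$\rho(x)+2\gamma\,\iota(x)\le\Psi(\kappa)+2\gamma\kappa\qquad(x\in\mathcal B).$$
*If $\kappa=0$, one may take $\gamma=0$.*

PROOF. The functions $(1-a)^2$ and $a-1-\log a$ are nonincreasing in $u$. Their Riemann sums in $\rho$ and $\iota$ are therefore bounded by their integrals.

(a) Put $u^*=\kappa^*/r$, so that $L^2=2r(u^*)^{2r+1}/(2r+1)$. By (C.2),
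$$2\iota(x)\le\int(a^*-1-\log a^*)\,du+L^2(u^*)^{-2r}=2ru^*.$$
The same computation, with the inequality $\log(1+s)\le a-1-\log a+as$, shows that $I(s)\le\kappa^*$ whenever $\int u^{2r}s\le L^2$. Equality holds only for $s^*=1/a^*-1$.

(b) The functionals $Q$ and $I$ are concave. For small $\varepsilon$, the function $(1-\varepsilon)s^*$ satisfies both constraints strictly. By the Lagrange multiplier theorem for convex programs [Luenberger (1969), Section 8.3], there are $\lambda,\gamma\ge0$ with
$$Q(s)+2\gamma\{I(s)-\kappa\}-\lambda\Big(\int u^{2r}s-L^2\Big)\le\Psi(\kappa)\tag{C.3}$$
for all $s\ge0$ with $\int u^{2r}s<\infty$. If $\kappa=0$, the constraint on $I$ is void and we take $\gamma=0$. Taking $s$ to be the indicator of a long interval shows that $\lambda>0$.

Let $a(u)$ be the smaller of 1 and the positive root of $a^2+\gamma a=\lambda u^{2r}$. Insert $s=1/a-1$ in (C.3). Since $\lambda u^{2r}s=(a^2+\gamma a)s$, this gives
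$$\int\{(1-a)^2+\gamma(a-1-\log a)\}\,du+\lambda L^2\le\Psi(\kappa)+2\gamma\kappa.$$
By (C.2), the left side bounds $\rho(x)+2\gamma\iota(x)$. □

We can now verify (3.1). Direct integration gives $Q(s^*)=2\kappa^*/(2r+1)$. Next let $a=\min\{1,(u/u_0)^r\}$ with $u_0=2\kappa_0/r$. The inequality $s/(1+s)\le(1-a)^2+a^2s$ shows that $s_0=1/a-1$ maximizes $Q$ subject to $\int u^{2r}s\le L^2$. It has $I(s_0)=\kappa_0$ and $Q(s_0)=2\kappa_0/(r+1)$.

PROOF OF THEOREM 3.1. *Upper bound for $\kappa<\kappa^*$.* Use the profile of Lemma C.4(b). If $\gamma=0$, Lemma C.3(a) shows that $X^{\rm lin}$ alone has risk, and hence regret, at most $\{\Psi(\kappa)+\eta\}p/m$.

Now let $\gamma>0$ and $\eta<\kappa/5$, and use the predictor (2.4). By Lemma C.3(b), the hypothesis of Lemma C.2 holds with $R=(\kappa-2\eta)p$ and $\eta_0=e^{-cp}$. Take $K=\lceil e^{(\kappa-\eta)p}\rceil$ and $\delta=m^{-2}$. Since $d\log m=o(p)$,
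$$\log|\mathcal F|\le e^{(\kappa-\eta+o(1))p},\qquad\text{while}\qquad n=e^{(\kappa+o(1))p}.$$
By Lemmas C.1 and C.2, the regret on $A$ is $O(e^{-cp}+m^{-3/2})=o(p/m)$.

By conditional Jensen, the regret on $A^c$ is at most
$$\sup_{x\in\mathcal B}E_x\{\|X^{\rm lin}-x\|^21_{A^c}\}.$$
If $\iota(x)\le\kappa-5\eta$, then $P_x(A^c)\le e^{-cp}$ and the expectation is negligible. Otherwise Lemma C.4(b) gives $\rho(x)\le\Psi(\kappa)+10\gamma\eta$, and Lemma C.3(a) applies. Thus
$$\limsup\,(m/p)\mathcal R_{n,m}\le\Psi(\kappa)+(10\gamma+1)\eta .$$
Since $\gamma$ does not depend on $\eta$, we may let $\eta\to0$.

*Upper bound for $\kappa>\kappa^*$.* The minimax regret is nonincreasing in $n$, so we may assume that $\kappa$ is finite. Take the profile $a^*$, let $\eta=(\kappa-\kappa^*)/4$, and let $A$ be the whole sample space. By Lemmas C.4(a) and C.3(b), the hypothesis of Lemma C.2 again holds with $R=(\kappa-2\eta)p$ and $\eta_0=e^{-cp}$. The same $K$ and $\delta$ give regret $o(p/m)$.

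If $d$ is fixed, we may instead take $\delta=e^{-c'p}$ with $c'$ small. For large $m$ this yields
$$\mathcal R_{n,m}\le e^{-cp}\qquad\text{whenever }\log n\ge\kappa p.\tag{C.4}$$

*Lower bound for $\kappa<\kappa^*$.* Let $s$ be continuous with compact support in $(0,\infty)$, and suppose that $I(s)>\kappa$ and $\int u^{2r}s<L^2$. The supremum of $Q$ over such functions is $\Psi(\kappa)$. To see this, mix a feasible function with a small multiple of the strictly feasible point $(1-\varepsilon)s^*$, then truncate it and approximate it in $L^1$.

Put $v_j=s(j/p)$, with $M$ large enough to cover the support. Let $\pi$ be the Gaussian law that defines $q$. A chi-square tail bound gives $\pi(\mathcal B^c)\le e^{-cp}$. Let $\bar\pi$ be $\pi$ conditioned on $\mathcal B$, so that $\bar\pi\le2\pi$ for large $m$.

Choose $\kappa<\kappa'<\kappa''<I(s)$ and $K=\lceil e^{\kappa'p}\rceil$. Draw $\xi_1,\dots,\xi_K$ independently from $\bar\pi$. Given these curves, let $U(\cdot,z)$ equal $\xi_k$ for all $z$, where the label $k$ is uniform. Each such law satisfies B.2 and B.3. We average the regret over the draw.

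First consider the oracle. If $x\sim\pi$, then $b=0$ in (C.1), and each of the two remaining quadratic forms is $\chi^2_J$ given the times. On $\mathcal E$ the log determinant is $2pI(s)+o(p)$. So $f_x>e^{\kappa''p}q$ with probability at least $1-e^{-cp}$, and the same is true for $x\sim\bar\pi$.

A curve $\xi_k$ other than the subject's own is independent of $D$, and $D$ has density at most $2q$. Therefore
$$P\{f_{\xi_k}(D)>e^{\kappa''p}q(D)\}\le2e^{-\kappa''p}.$$
The rule that reports a curve passing this test errs with probability at most $e^{-cp}+2Ke^{-\kappa''p}$. The average oracle risk is thus $o(p/m)$.

Now consider any predictor. With probability at least $1-n/K\to1$, no other subject shares the label of subject 1. Given labels with this property, $X_1\sim\bar\pi$ is independent of the other subjects' data and of $Z_1$. So the average risk is at least $1-o(1)$ times the Bayes risk of a single curve under $\bar\pi$.

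The Bayes rule for $\bar\pi$ has norm at most $L$. Applying it under $\pi$ shows that its risk is at least the Bayes risk under $\pi$ minus $Ce^{-cp}$. By operator convexity of the inverse and $ES=mI$, the Bayes risk under $\pi$ satisfies
$$\frac1mE\,{\rm tr}\big\{V(I+V^{1/2}SV^{1/2}/m)^{-1}\big\}\ge\frac1m\sum_j\frac{v_j}{1+v_j}=\{Q(s)+o(1)\}\frac pm .$$
Hence $\liminf(m/p)\mathcal R_{n,m}\ge Q(s)$, as required.

*Exactly $m$ measurements.* The lower bound is unchanged. For the upper bound, discard the last measurement of subject 1, and use $w_i=1_A(D_i^-)$ in (2.3). Lemma C.1 then holds for samples of size $m-1$, with the same proof. So do (A.2), (A.3) and the bound on $Ee^{|b|^2}$, and with them Lemmas C.2 and C.3. This proves the upper bounds relative to the oracle $\tilde X^-$ who sees $m-1$ measurements. It remains to show that $E\|\tilde X-\tilde X^-\|^2=o(p/m)$.

Condition on $Z$ and the first $m-1$ measurements, and let $\varsigma^2(t)$ be the conditional variance of $X(t)$. Let $\varphi$ be the standard normal density and $t'$ the last time. Bayes' formula and Cauchy–Schwarz bound the conditional mean square of $\tilde X(t)-\tilde X^-(t)$ by
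$$\varsigma^2(t)\int\frac{{\rm var}\,\varphi\{y-X(t')\}}{E\varphi\{y-X(t')\}}\,dy\le\varsigma^2(t)\varsigma^2(t')\int\frac{\sup_{|x|\le B}\varphi'(y-x)^2}{\inf_{|x|\le B}\varphi(y-x)}\,dy .$$
The last integral is finite. So for any predictor $\check X$ based on $m-1$ measurements,
$$E\|\tilde X-\tilde X^-\|^2\le CE\Big(\int\varsigma^2\Big)^2\le CE\|\check X-X\|^4 .$$
Let $\check X$ be the truncated least squares fit with $J=\lceil p\rceil$. The bounds on $\zeta$ and $b$ in the proof of Lemma C.3 give $\|\check X-X\|^2\le Cp/m$ outside an event of probability $e^{-cp}$. The right side is therefore $O(p^2/m^2)$. □

## APPENDIX D: PROOF OF THEOREM 3.2

LEMMA D.1. *Fix $\vartheta>1/(2r)$ and an integer $l\ge2$. Let $0<\delta\le1$ satisfy $\delta^{\beta'/\beta}\le p^{-r}$. There is a class $\mathcal F$ of rules bounded by $B$ such that*
$$\log|\mathcal F|\le\delta^{-d/\beta-2\vartheta}\{\log(e/\delta)\}^{d+1}e^{Cp},$$
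*and, for every law in the model, $\min_{F\in\mathcal F}E\|F-\tilde X\|^2\le\delta^{2-2/l}e^{Cp}$.*

PROOF. *Step 1: localization.* Divide $[0,1]^d$ into cubes of side $1/\lceil\delta^{-1/\beta}\rceil$, and work in one cube with center $z_0$. Let $\bar U_z$ be the tensor Lagrange interpolant in $z$ of $U_z=U(\cdot,z)$, with $\lceil\beta\rceil+1$ equispaced nodes per coordinate. By B.2 and B.3,
$$\|\bar U_z-U_z\|\le C\delta,\qquad\|\bar U_z\|_r\le C.$$
Let $\bar V_z=E\{\bar U_z^+f_{\bar U_z}\}$, with first coordinate $\bar g_z$. We have $|U_z^+f_{U_z}-\bar U_z^+f_{\bar U_z}|\le C\delta f_{U_z}+C|f_{U_z}-f_{\bar U_z}|$, and $\omega(f,|f-f'|)\le4(\sqrt f-\sqrt{f'})^2$. Convexity of $\omega$ and (A.1) then give
$$\int\omega(g_z,|V_z-\bar V_z|)\,dP_0\le Cm\delta^2.\tag{D.1}$$

Let $\mathcal C$ be a $p^{-r}$-net of $\mathcal B$ with $|\mathcal C|\le e^{Cp}$, and let $\xi(U)$ be a nearest net point to $U_{z_0}$. The difference $h_z=\bar U_z-\xi(U)$ satisfies
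$$m\|h_z\|^2\le Cp,\qquad\|h_z\|_r\le C.\tag{D.2}$$

*Step 2: a series for the likelihood ratio.* Fix $\xi\in\mathcal C$. For bounded $h$, let $G_h=f_{\xi+h}/f_\xi$, and put
$$\phi_{jk}(h)=(m/k!)^{1/2}\langle h^k,e_j\rangle,\qquad j,k\ge1.$$
By the Poisson formula and Parseval's identity,
$$E_\xi(G_hG_{h'})=\exp\Big\{m\int(e^{hh'}-1)\Big\}=\exp\sum_{j,k}\phi_{jk}(h)\phi_{jk}(h')=\sum_\nu\frac{\phi(h)^\nu\phi(h')^\nu}{\nu!},$$
where $\nu=(\nu_{jk})$ runs over finitely supported multi-indices. Hence $G_h\mapsto(\phi(h)^\nu/\sqrt{\nu!})_\nu$ extends to a linear isometry from the closed span of the $G_h$ in $L^2(P_\xi)$ into $\ell^2$. Let $\psi_\nu$ be the image of the $\nu$th unit vector under its adjoint. Then
$$G_h=\sum_\nu\frac{\phi(h)^\nu}{\sqrt{\nu!}}\psi_\nu,\qquad\Big\|\sum_\nu c_\nu\psi_\nu\Big\|_{L^2(P_\xi)}^2\le\sum_\nu c_\nu^2 .$$

Introduce the weights $b_{jk}=2^k\{1+(j/p)^{2r}\}$. For $h$ satisfying (D.2), the algebra property gives
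$$\sum_{j,k}b_{jk}\phi_{jk}(h)^2=\sum_k\frac{2^k}{k!}\big(m\|h^k\|^2+p\|h^k\|_r^2\big)\le Cp.$$
Therefore $\sum_\nu b^\nu\phi(h)^{2\nu}/\nu!\le e^{Cp}$.

Index the coordinates of $\mathbb H$ by $i\ge0$, with $i=0$ the scalar coordinate. In the expansion of $\bar U_z^+G_{h_z}$, keep only the terms in
$$\Lambda=\{(i,\nu):(1\vee i)^{2r}b^\nu\le\delta^{-2}\}.$$
The remainder has norm at most $\delta e^{Cp}$ in $L^2(P_\xi;\mathbb H)$. Since $2r\vartheta>1$, we have $\sum_{j,k}b_{jk}^{-\vartheta}\le Cp$. Since also $b_{jk}\ge2$,
$$|\Lambda|\le\delta^{-2\vartheta}\sum_i(1\vee i)^{-2r\vartheta}\prod_{j,k}(1-b_{jk}^{-\vartheta})^{-1}\le\delta^{-2\vartheta}e^{Cp}.$$
On $\Lambda$ we have $\sum_{j,k}k\nu_{jk}\le2\log_2(1/\delta)$. Each retained coefficient is thus a polynomial in $z$ of degree at most $C\log(e/\delta)$, and it is bounded by $e^{Cp}$ on the cube.

*Step 3: approximation error.* Let $\pi_\xi=P\{\xi(U)=\xi\}$ and $V_z^\xi=E\{\bar U_z^+G_{h_z}\mid\xi(U)=\xi\}$, so that
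$$\bar V_z=\sum_\xi\pi_\xi f_\xi V_z^\xi .$$
Let $W_z^\xi$ be the truncation of $V_z^\xi$ to $\Lambda$, and put $W_z=\sum_\xi\pi_\xi f_\xi W_z^\xi$. Write $g$ for the first coordinate of $V_z^\xi$ and $\Delta=|V_z^\xi-W_z^\xi|$. By Step 2, $E_\xi\Delta^2\le\delta^2e^{Cp}$.

For $h$ satisfying (D.2),
$$E_\xi G_h^{-l}=\exp\Big\{m\int(e^{l(l+1)h^2/2}-1)\Big\}\le e^{Cp}.$$
By Jensen's inequality, $E_\xi g^{-l}\le e^{Cp}$. Put $\tau=\delta^{2/l}$, so that $P_\xi(g<\tau)\le\delta^2e^{Cp}$. Since $\omega(g,\Delta)\le\Delta^2/\tau+\Delta1(g<\tau)$, Cauchy–Schwarz gives $E_\xi\omega(g,\Delta)\le\delta^{2-2/l}e^{Cp}$. Subadditivity and homogeneity of $\omega$ yield
$$\int\omega(\bar g_z,|\bar V_z-W_z|)\,dP_0\le\delta^{2-2/l}e^{Cp}.\tag{D.3}$$

*Step 4: discretization.* The coefficients of $\pi_\xi W_z^\xi$ lie in a sup-norm ball of radius $e^{Cp}$, in a space of polynomials of dimension at most $C\{\log(e/\delta)\}^d$. Round each one to a fixed net of this ball with mesh $\delta^2/(|\mathcal C||\Lambda|)$. The result $W_z'$ satisfies $\int|W_z-W_z'|\,dP_0\le\delta^2$.

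Let $\mathcal F$ consist of all rules $F[W'_z]$, with coefficients chosen from these nets separately in each cube. The volume bound for nets gives the stated cardinality.

Since $|g_z-\bar g_z|\le|V_z-\bar V_z|$,
$$\omega(g_z,|V_z-W_z'|)\le3\,\omega(g_z,|V_z-\bar V_z|)+3\,\omega(\bar g_z,|\bar V_z-W_z|)+3|W_z-W_z'|.$$
Lemma A.1, (D.1) and (D.3) complete the proof, because $m\le e^{Cp}$. □

PROOF OF THEOREM 3.2. (a) Take $\delta=n^{-\alpha/2}$. If $\delta^{\beta'/\beta}>p^{-r}$, then $n\le p^C$, and the upper bound follows from $\mathcal R_{n,m}\le L^2$. Otherwise apply Lemmas D.1 and C.1, with $A$ the whole sample space. We have
$$\delta^{-d/\beta-1/r}/n=\delta^2=n^{-\alpha}.$$
Taking $l$ large and $\vartheta$ close to $1/(2r)$ gives the upper bound.

The lower bound is the usual hypercube argument. Put
$$k=\lceil\max\{p,(nm)^{\alpha/(2r)}\}\rceil,\qquad h=1/\lceil k^{r/\beta}\rceil,\qquad\varepsilon^2=c_0k^{-2r-1}.$$
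Let $Z$ be uniform. Let $\chi_\ell$ be rescaled copies of a fixed smooth bump, supported in the cubes of side $h$. For signs $\sigma_{\ell j}=\pm1$, take the nonrandom field
$$U(t,z)=\varepsilon\sum_\ell\sum_{k<j\le2k}\sigma_{\ell j}\chi_\ell(z)e_j(t).$$
For small $c_0$ it satisfies B.2 and B.3, and $\tilde X_1=X_1$.

Condition on $Z_1$. Changing one sign in its cube gives Kullback–Leibler divergence at most $C\varepsilon^2m(1+nh^d)\le Cc_0$. So, for small $c_0$, each such sign is misclassified with average probability at least $1/4$ by any test. Assouad's lemma [Tsybakov (2009), Section 2.7] gives regret at least
$$ck\varepsilon^2E\sum_\ell\chi_\ell(Z_1)^2\ge ck^{-2r}\ge c\min\{(nm)^{-\alpha},p/m\}.$$

(b) By (a), there is $C'$ such that $\mathcal R_{n,m}\le n^{-\alpha/4}$ whenever $\log n\ge C'p$. If $\kappa p\le\log n<C'p$ and $n$ is large, then $m$ is large, and (C.4) gives $\mathcal R_{n,m}\le n^{-c/C'}$. □

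## APPENDIX E: PROOFS OF THE REMARKS

*Remark 2.* Let $J\in(p/2,p]$ be a power of two, and let $H$ be a Hadamard matrix of order $J$. Let $X$ be uniform on the $2J$ curves $\pm Lm^{-1/2}\sum_jH_{ij}e_j$, all of which lie in $\mathcal B$. Its coefficients have mean zero and covariance $L^2I/m$. The best linear predictor therefore has risk
$$E\,{\rm tr}(S+mL^{-2}I)^{-1}\ge\frac{JL^2}{m(1+L^2)}.$$
The curves are at squared distance at least $2L^2J/m$ from one another. By the identity in (A.1), their pairwise Hellinger affinities are at most $e^{-cp}$. So the oracle risk is at most $Cpe^{-cp}$.

*Remark 4.* The upper bound is attained by $X^{\rm lin}$, which ignores $Z$. For the lower bound, take $s$ and $\bar\pi$ as in Appendix C with $\kappa=0$. Curves drawn from $\bar\pi$ have norm at most $Cp^{-r}$, because $s$ vanishes near zero.

Use cubes of side $h\asymp p^{-r/\beta}$, and let $Z$ be uniform on their centers $z_\ell$. Draw $\xi_\ell\sim\bar\pi$ independently, and set
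$$U(\cdot,z)=\sum_\ell(1-2|z-z_\ell|_\infty/h)_+\,\xi_\ell .$$
Condition B.3 holds if $hp^{r/\beta}$ exceeds a suitable constant. The oracle risk is zero. Subject 1 is alone in its cube with probability at least $1-nh^d\to1$. The single-curve Bayes bound of Appendix C completes the proof.

*Remark 5.* Let $X$ be a sum of $m+1$ small smooth bumps with disjoint supports and random signs. Take the signs uniform subject to their product being $+1$, or alternatively $-1$. Any $m$ of the signs are independent under both laws, so the data have the same distribution. When the $m$ times fall in $m$ different bumps, the two oracle predictions on the remaining bump are almost surely nonzero and of opposite signs. This event has positive probability, which does not depend on $n$. □
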